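\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newcommand{\op}{\operatorname}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Alt}{\op{Alt}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\DR}{\op{DR}}
\newcommand{\OO}{\op{O}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title[Group codes miss capacity]
{Group codes miss capacity at every signal-to-noise ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group code is an orbit of a finite group of orthogonal matrices.
We prove that group codes stay bounded away from the Shannon capacity of
the Gaussian channel at every positive signal-to-noise ratio, however
the group and the initial vector are chosen. It follows that any code
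operating near capacity has exponentially many orbits under its own
symmetry group. The proof examines the code one stage at a time along
nested subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Slepian defined group codes for the Gaussian channel in 1968~\cite{DS2},
extending his work on permutation modulation~\cite{DS1}. The codewords
form the orbit of an initial vector under a finite group of orthogonal
matrices. They all have the same energy, the same arrangement of
neighbors and the same probability of error; see Forney~\cite{Forney}
for the wider theory of such uniform codes. On the binary symmetric
channel this much symmetry costs nothing, since linear codes achieve
capacity~\cite{Elias}. The basic asymptotic question about Slepian's
codes is whether it also costs nothing on the Gaussian channel.

The published answers that we know restrict the group. Work of
Ingemarsson~\cite{II} and Loeliger~\cite{Loe1,Loe2} shows that
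commutative group codes amount to coded phase modulation and are limited
by its capacity. Como and Fagnani~\cite{CF} found the capacity of codes
over a fixed abelian group on symmetric channels, and Sahebi and
Pradhan~\cite{SP} constructed good codes over the smallest nonabelian
group. For discrete channels, Ahlswede~\cite{Ahl} showed that linear
codes need not achieve capacity. These results do not cover groups and
representations that vary freely with the dimension.

Kim, Nation, and Shepler~\cite{KNS}, extending a method of Fossorier,
Nation, and Peterson~\cite{FNP}, decode a group code through a nested
sequence of subgroups, finding one coset at each stage. They obtain
necessary conditions for correct decoding by testing individual stages,
and they build large codes from small ones by wreath products. In this
note we use that decomposition to prove a converse. The subgroups are
the stabilizers of a nested family of subspaces. We bound what each
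stage can contribute to the rate, and we show that the stages that can
contribute most are wreath products whose subcodes are hard to decode.

The channel adds a standard Gaussian vector $Z$ to a signal in $\RR^n$
of squared length at most $nP$. Its capacity is
$C(P)=\frac12\log(1+P)$, with natural logarithms throughout.
Our two main results are as follows.

\vspace{1ex}

{\bf Theorem A.}
{\em For every $P>0$ there is $c>0$ with the following property.
Let $0<\theta<1$ and let $n$ be large in terms of $P$ and $\theta$.
Let $G\leq\OO(n)$ be any finite group and let $\|x_0\|^2\leq nP$.
If some decoder recovers a uniformly random codeword of $Gx_0$ with
probability at least $\theta$, then
\[ \log|Gx_0|\leq n\,(C(P)-c). \]}

{\bf Theorem B.}
{\em For every $P>0$ there is $c>0$ such that, for every $n$, every
finite solvable group $G\leq\OO(n)$ and every $x_0$ with
$\|x_0\|^2\leq nP$, each random vector $X$ with values in $Gx_0$
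satisfies
\[ I(X;X+Z)\leq n\,(C(P)-c). \]}

Unitary group codes are included, since $\op{U}(n)\leq\OO(2n)$.
Two facts make Theorem~A delicate. Binary linear codes come within
$O(P^4)$ of capacity as $P\to0$, so no coarse count of codewords can
prove it for all $P$. Also, Theorem~B is false without solvability
(Proposition~\ref{hide}), so Theorem~A cannot come from a bound on
mutual information over all orbits.

In Section~\ref{description} we introduce the deficit, which measures
how far the channel output is from Gaussian. Section~\ref{forests}
constructs the subgroup sequences, and Section~\ref{solvable} proves
Theorem~B. In Section~\ref{atoms} we sort the nonabelian composition
factors of $G$ into three classes. These are treated in
Sections~\ref{light}, \ref{small} and~\ref{heavy}, with the help of a
wreath product structure found in Section~\ref{wreath}.
Section~\ref{gap} proves Theorem~A and deduces that codes near capacity
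have exponentially many orbits.

Theorem~A depends on the classification of finite simple groups, and
Theorem~B does not. Our reduction to primitive groups follows
Collins~\cite{Collins} and Green~\cite{Green}. We also use Wielandt's
perfect subnormal subgroups~\cite{Wie} and Bochert's commutator
argument~\cite{Boch}. That good codes have nearly Gaussian outputs is a
principle of Shamai and Verd\'u~\cite{SV}; see also~\cite{PV}.

\section{Description of the coding problem}\label{description}

Fix $P>0$ and put $\sigma^2=1+P$. Let $V$ be a Euclidean space of
dimension $n$. We write $Z$ for a standard Gaussian vector in the space
under discussion, and $y_U$ for the orthogonal projection of $y$ to a
subspace $U$. A group is \emph{supported} on $U$ if it fixes $U^\perp$
pointwise, and $[V,H]$ is the orthogonal complement of the fixed space
of $H$.

Abbreviate $I(X;X+Z)$ to $I(X)$. If $X$ lies in a space of dimension $u$
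and $\EE\|X\|^2\leq r^2$, then
\begin{equation}\label{shannon}
I(X)\leq \tfrac u2\log(1+r^2/u)\leq r^2/2 .
\end{equation}

\subsection{Reliable codes and their subcodes}
The \emph{decoding region} $\DR(y)$ of a codeword $y$ consists of the
points at least as close to $y$ as to any other codeword. Decoding by
these regions is optimal.

\begin{definition}
The code $Gx_0$ is \emph{$\theta$-reliable} if $y+Z\in\DR(y)$ with
probability at least $\theta$. This probability is the same for all
$y\in Gx_0$.
\end{definition}

Deleting codewords enlarges the remaining regions. So if $Gx_0$ is
$\theta$-reliable, then so is $Hy$ for each subgroup $H$ and codeword
$y$. If $H$ is supported on $U$, then $Hy_U$ is a $\theta$-reliable code
in $U$ of the same size.

The first lemma is a standard concentration argument
(compare~\cite{PV}).

\begin{lemma}\label{size}
If $Gx_0$ is $\theta$-reliable and $X$ is uniform on it, then
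\[ \log|Gx_0|\leq I(X)+2\|x_0\|\sqrt{2/\theta}+\log(2/\theta). \]
\end{lemma}
\begin{proof}
Let $M=|Gx_0|$, and let $\varphi$ and $q$ be the densities of $Z$ and
$X+Z$. Put
\[ \iota(z)=\log\frac{\varphi(z)}{q(x_0+z)}
=-\log\frac1M\sum_{y\in Gx_0}
e^{\langle y-x_0,z\rangle-\|y-x_0\|^2/2}. \]
By symmetry $\EE\,\iota(Z)=I(X)$. The gradient of $\iota$ has length at
most $2\|x_0\|$, so the Gaussian Poincar\'e inequality bounds the
variance of $\iota(Z)$ by $4\|x_0\|^2$. With
$a=I(X)+2\|x_0\|\sqrt{2/\theta}$, the event that $\iota(Z)\leq a$ and
$x_0+Z\in\DR(x_0)$ therefore has probability at least $\theta/2$.
Its probability is at most $e^a\int_{\DR(x_0)}q=e^a/M$.
\end{proof}

\subsection{The deficit}
Write $\KL(\,\cdot\,,\cdot\,)$ for the relative entropy of the law of
one random variable with respect to the law of another.

\begin{definition}
The \emph{deficit} of a random vector $X$ in a Euclidean space $U$ is
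$\Delta(X)=\KL(X+Z,\sigma Z)$. The \emph{budget} of a vector $y\in U$ is
\[ \beta(y)=\beta_0\dim U+\frac{\|y\|^2}{2\sigma^2},
\qquad\text{where}\quad \beta_0=C(P)-\frac P{2\sigma^2}>0. \]
\end{definition}

Since $\beta(y)=\KL(y+Z,\sigma Z)$, we have
\begin{equation}\label{budget}
I(X)=\EE\,\beta(X)-\Delta(X).
\end{equation}
A vector in $V$ of squared length at most $nP$ has budget at most
$nC(P)$. Our aim is therefore to prove that $\Delta(X)\geq cn$.

\begin{lemma}\label{rules}
Let $X$ take finitely many values.
\begin{enumerate}
\item If $U_1,\ldots,U_r$ are orthogonal subspaces, then
$\Delta(X)\geq\sum_i\Delta(X_{U_i})$.
\item For any measurable function $F$,
$\Delta(X)\geq\KL(F(X+Z),F(\sigma Z))$.
\item Let $\Theta$ be a label with at most $N$ values, and let
$(X,\Theta)$ be independent of $Z$. Then
$\Delta(X)\geq\EE\,\Delta(X\mid\Theta)-\log N$.
\item In {\rm(3)}, suppose that $X=f+R+R'$, where $\Theta$ determines
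the vector $f$ and a subspace $E$ of dimension at most $u$, and where
$R\in E$, $\|R\|\leq r$ and $\|R'\|\leq1$. Then
\[ I(X)\leq\log N+\tfrac u2\log\big(1+(r+1)^2/u\big)+\tfrac12 . \]
\end{enumerate}
\end{lemma}
\begin{proof}
Relative entropy is superadditive with respect to a product measure and
decreases under maps, which gives (1) and (2). Part (3) follows from
\eqref{budget} and $I(X)\leq\log N+\EE\,I(X\mid\Theta)$. For (4), use the
same inequality, subtract $f$, and apply \eqref{shannon} on $E$ and on
$E^\perp$ separately.
\end{proof}

The middle term in (4) is $o(m)$ whenever $u=o(m)$ and $r^2=O(m)$.

\section{Subgroup sequences from imprimitivity}\label{forests}

Let $w(G)$ be the sum of $\log|S|$ over the nonabelian composition
factors $S$ of $G$, with multiplicity. We use the following results.
\begin{enumerate}
\item[(F1)] A finite subgroup $G$ of $\op{GL}_d(\mathbb C)$ has an
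abelian normal subgroup of index at most $25^{d^2}$ (Jordan's theorem,
in the form of~\cite{Mul}). Hence $w(G)\leq4d^2$.
\item[(F2)] A primitive permutation group of degree $k$ has order at
most $50k^{\sqrt k}$ unless it contains $\Alt_k$~\cite{Mar}.
\item[(F3)] A solvable primitive permutation group of degree $k$ has
order at most $k^4$~\cite{Pal,Wolf}.
\item[(F4)] A nonabelian finite simple group $S$ has two
generators~\cite{AG}, so $|\op{Aut}S|\leq|S|^2$. If $S$ is not
alternating and has a nontrivial projective representation of degree
$d$, then $\log|S|=O(\log^2d)$~\cite{LS}. For large $k$, the only
nontrivial irreducible representation of $\Alt_k$ or its double cover
of degree less than $k^{5/3}$ is the standard one, of degree $k-1$
(\cite{Ras}, \cite[\S5.3]{KL}).
\end{enumerate}

An irreducible group $H\leq\OO(U)$ is \emph{primitive} if it permutes
the summands of no nontrivial orthogonal decomposition of $U$. We need a
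real version of a dichotomy of Collins~\cite{Collins} and
Green~\cite{Green}.

\begin{lemma}\label{primitive}
There is an absolute constant $d_0$ such that every finite primitive
group $H\leq\OO(U)$ with $d=\dim U\geq d_0$ has one of two types.
\begin{enumerate}
\item[(a)] $H$ has a cyclic normal subgroup of index at most
$\exp(d^{0.7})$, each of whose orbits lies in a plane through the origin.
\item[(b)] $U=U_k\otimes\RR^a$, where $U_k\subset\RR^k$ is the standard
module of $\Sym_k$ and $k>d^{0.6}$. Each element of $H$ has the form
$\pi\otimes t$ with $\pi\in\Sym_k$ and $t\in\OO(a)$, and $H$ contains
$\Alt_k\otimes1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Clifford's theorem, every normal subgroup of $H$ acts homogeneously.
Let $N$ be a maximal abelian normal subgroup. Its real span is a field
$\mathbb F$, isomorphic to $\RR$ or $\mathbb C$. So $N$ is cyclic, its
orbits lie in planes, and its centralizer $H_0$ has index at most $2$.
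Every abelian normal subgroup of $H$ inside $H_0$ lies in $N$.

Let $F$ be the Fitting subgroup of $H_0$. Its center is $N$. Its class
is at most $2$, since otherwise the last noncentral term of its lower
central series would be abelian. Each $g\in F-N$ is thus conjugate to
$\zeta g$ for some $1\neq\zeta\in N$, and has trace zero over
$\mathbb F$. Representatives of distinct cosets of $N$ in $F$ are
therefore orthogonal, and $|F:N|\leq d^2$. At most $2\log_2d$ elements
generate $F$ modulo $N$. Each has at most $d^3$ conjugates under $H_0$,
since conjugation preserves the determinant over $\mathbb F$. So the
centralizer of $F$ has index $\exp(O(\log^2d))$ in $H_0$.

Let $L_1,\ldots,L_r$ be the components of $H_0$, with simple quotients
$S_i$, and let $E$ be their product. By homogeneity, $E$ is faithful on
each complex irreducible constituent. Such a constituent is a tensor
product of faithful representations of the $L_i$, of degrees $d_i\geq2$
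with $\prod d_i\leq d$. In particular $r\leq\log_2d$. The centralizer of
$E$ has index at most $r!\prod|\op{Aut}S_i|$ in $H_0$. The centralizer of
$FE$ in $H_0$ is the center of $FE$~\cite[\S31]{Asch}, which is $N$.

By (F4), type (a) holds unless some $S_i$ is $\Alt_k$ with $k>d^{0.6}$.
In that case (F4) shows that $L_i\cong\Alt_k$ and $d_i=k-1$. There is
only one such $i$, as $\prod d_i\leq d$. So $L_i$ is normal in $H$ and
$U=U_k\otimes\RR^a$. Each element of $H$ acts on $L_i$ as some
$\pi\in\Sym_k$, and equals $\pi\otimes t$ by Schur's lemma.
\end{proof}

Solvable groups have no components, so they have type (a) with no
appeal to (F4).

\begin{definition}
A \emph{block forest} for $G\leq\OO(V)$ is a forest of nonzero subspaces,
called \emph{nodes}, on which $G$ acts, with these properties. The space
$V$ is the orthogonal sum of the roots, and each root is $G$-invariant.
A node $v$ that is not a leaf is the orthogonal sum of at least two
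children, which its stabilizer $G_v$ permutes transitively and
primitively. On a leaf $v$, the group $G_v$ is irreducible and primitive.

The \emph{local group} $Q_v$ is the group induced by $G_v$ on the
children of $v$, or on $v$ itself if $v$ is a leaf.
\end{definition}

The stabilizers along a path from a leaf to a root form a nested
sequence of subgroups, and the dimensions along the path at least double
at each step. Always $w(Q_v)\leq4(\dim v)^2$.

\begin{lemma}\label{forest}
Every finite $G\leq\OO(V)$ has a block forest. Given $s_0\geq d_0$,
there is an orthogonal $G$-module containing $V$, of dimension
$(1+O(s_0^{-0.6}))n$, with a block forest in which every leaf of
dimension at least $s_0$ has type {\rm(a)}.
\end{lemma}
\begin{proof}
Take irreducible summands as roots. Split each imprimitive node into the
smallest possible number of summands, making one choice in each
$G$-orbit of nodes. This gives a block forest.

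If a leaf $U_k\otimes\RR^a$ of dimension $d\geq s_0$ has type (b),
enlarge it to $\RR^k\otimes\RR^a$, with the same action $\pi\otimes t$.
Enlarge the root accordingly by inducing to $G$. Give the new node the
children $e_i\otimes\RR^a$. The stabilizer of a child induces every $t$,
so it is irreducible on that child, and we continue splitting. Each
enlargement multiplies the dimension of a root by
$k/(k-1)=1+O(d^{-0.6})$. Within one tree the successive values of $d$
decrease at least geometrically, which gives the bound.
\end{proof}

\section{Solvable groups show....}\label{solvable}

For $y\in\RR^d$, put
\[ \xi(y)=\frac{\|y\|^2-d\sigma^2}{\sigma^2\sqrt{2d}},\qquad
\mu(y)=\frac{\|y\|^2-dP}{\sigma^2\sqrt{2d}},\qquad
\lambda=\frac{1+2P}{\sigma^4}<1 . \]
Then $\xi(\sigma Z)$ has mean $0$ and variance $1$, while $\xi(y+Z)$ has
mean $\mu(y)$ and variance $\lambda+4\mu(y)/(\sigma^2\sqrt{2d})$. In
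particular, $|\xi(y+Z)|\to\infty$ in probability if $|\mu(y)|\to\infty$.
If $d\to\infty$ and $\mu(y)\to\mu$, the central limit theorem gives the
limiting laws $N(0,1)$ and $N(\mu,\lambda)$.

We use two standard facts. Relative entropy is lower semicontinuous
under weak convergence, and it tends to infinity when two laws become
mutually singular.

\begin{lemma}\label{radial}
There is $c_0=c_0(P)>0$ such that
$\KL(\|y+Z\|,\|\sigma Z\|)\geq c_0$ for all $d\geq1$ and $y\in\RR^d$.
\end{lemma}
\begin{proof}
Suppose the relative entropy tends to $0$ along a sequence. Then
$\mu(y)$ is bounded. Pass to a subsequence on which $\mu(y)$ converges
and $d$ is constant or tends to infinity. The limiting laws of
$\xi(y+Z)$ and $\xi(\sigma Z)$ must agree. In both cases, however, the
first has variance $\lambda<1$ if its mean is $0$.
\end{proof}

The constant $c_0$ may be very small. The next lemma amplifies it by
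using many stages of the subgroup sequence at once.

\begin{lemma}\label{tower}
There is an integer $J=J(P)$, and for each $k_0$ an integer $d_1$, with
the following property. Let $v$ be a node of a block forest that has
descendants $J$ generations below it, of dimension at least $d_1$.
Suppose that $v$ and the nodes in between have at most $k_0$ children
each. Then $\Delta(X)\geq5$ for every $X$ with values in a single
$G_v$-orbit in $v$.
\end{lemma}
\begin{proof}
Define $P'>0$ by $1+P'=1/\lambda$, and choose $J$ with $Jc_0(P')\geq6$.
Suppose there are counterexamples in which the dimension of the
descendants tends to infinity. We may assume that the $J$ generations
form a fixed tree, with bottom nodes $U_1,\ldots,U_m$. For $y\in v$, let
$\Xi(y)=(\xi(y_{U_1}),\ldots,\xi(y_{U_m}))\in\RR^m$.

For $1\leq\ell\leq J$, let $E_\ell\subset\RR^m$ consist of the vectors
that are constant on each subtree of height $\ell-1$ and sum to zero on
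each subtree of height $\ell$. These spaces are nonzero, orthogonal and
invariant under automorphisms of the tree. Hence $\|\Xi(y)\|$ and
\[ F(y)=\big(\|\Xi(y)_{E_1}\|,\ldots,\|\Xi(y)_{E_J}\|\big) \]
are $G_v$-invariant functions of $y$. Their laws at $X+Z$ equal their
laws at $y+Z$, for any point $y$ of the orbit.

Apply Lemma~\ref{rules}(2) to $\|\Xi\|$. Since $\Delta(X)<5$, the numbers
$\mu(y_{U_i})$ are bounded, and we may assume that they converge to a
vector $\mu\in\RR^m$. Then $\Xi(y+Z)$ converges in law to
$\mu+\sqrt\lambda Z$, and $\Xi(\sigma Z)$ to $Z$. Under both limits the
coordinates of $F$ are independent. After scaling by
$1/\sqrt\lambda$, Lemma~\ref{radial} applies to each coordinate with
$P'$ in place of $P$. Thus $\liminf\Delta(X)\geq Jc_0(P')\geq6$, a
contradiction.
\end{proof}

\begin{thm}\label{solvablegap}
There is $c_1=c_1(P)>0$ such that $\Delta(X)\geq c_1n$ whenever $X$ takes
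values in one orbit of a finite solvable group $G\leq\OO(n)$.
\end{thm}
\begin{proof}
By Lemma~\ref{rules}(1), we may assume that the block forest is one tree.
Number its levels from $0$ at the leaves to $m$ at the root. Let
$n_\ell$ be the dimension of a node $v$ at level $\ell$, and put
$k_\ell=n_\ell/n_{\ell-1}$. Let $f_\ell$ be the infimum of the deficits
of random vectors with values in a single $G_v$-orbit in $v$.
Lemma~\ref{radial} gives $f_\ell\geq c_0$.

Write such a vector as $gy$, with $g\in G_v$ random and $y$ fixed, and
label it by the image of $g$ in $Q_v$. Given the label, its projection
to each child lies in one orbit of the stabilizer of that child.
Lemma~\ref{rules} and (F3) give
\begin{equation}\label{recursion}
f_\ell\geq k_\ell f_{\ell-1}-4\log k_\ell .
\end{equation}
Since $\log k\leq k-1$, the ratio $(f_\ell-4)/n_\ell$ is nondecreasing
in $\ell$. It suffices to bound this ratio below at one level, or to
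bound $n$ above.

If $n_0$ is large, label a vector in a leaf by a coset of the cyclic
subgroup in Lemma~\ref{primitive}(a). Given the label, the vector
vanishes in $n_0-2$ directions, so
$f_0\geq\beta_0(n_0-2)-n_0^{0.7}$. Thus there is $d_2=d_2(P)$ such that
$(f_0-4)/n_0\geq\beta_0/2$ whenever $n_0>d_2$.

Now assume $n_0\leq d_2$. Choose $k_0$ so that
$c_0k-4\log k-4\geq c_0k/2$ for $k>k_0$. With $J$ and $d_1$ from
Lemma~\ref{tower}, put $\ell_0=J+\lceil\log_2d_1\rceil$ and
$d_3=d_2k_0^{\ell_0}$. If $k_\ell>k_0$ for some $\ell\leq\ell_0$, then at
the first such level \eqref{recursion} gives
$(f_\ell-4)/n_\ell\geq c_0/(2d_3)$. Otherwise, if $m\geq\ell_0$, then
Lemma~\ref{tower} gives $(f_{\ell_0}-4)/n_{\ell_0}\geq1/d_3$. In the
remaining case $n\leq d_3$, and $f_m\geq c_0n/d_3$.
\end{proof}

Theorem~B follows from \eqref{budget}. For a general group, the loss is
at most its nonabelian composition factors.

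\begin{cor}\label{general}
If $X$ takes values in one orbit of a finite group $G\leq\OO(n)$, then
$\Delta(X)\geq c_1n-w(G)$.
\end{cor}
\begin{proof}
By Lemma~\ref{rules}(3), it suffices to find a solvable subgroup of index
at most $e^{w(G)}$. Let $N$ be a minimal normal subgroup, and by
induction let $H/N$ be such a subgroup of $G/N$. If $N$ is abelian, take
$H$. Otherwise $|N|=e^{w(N)}$, and we take a minimal subgroup $H_1$ with
$H_1N=H$. It is solvable, because $H_1\cap N$ lies in its Frattini
subgroup, and $|H:H_1|\leq|N|$.
\end{proof}

\section{...but alternating groups can hide!}\label{atoms}

The following codes are those of the bee-identification
problem~\cite{TTV}, viewed as group codes.

\begin{proposition}\label{hide}
There are group codes $Gx_0\subset\RR^n$ with $n\to\infty$ and
$\|x_0\|^2\leq nP$ such that, for uniform $X$, both
$\frac1n\log|Gx_0|$ and $\frac1nI(X)$ tend to $C(P)$.
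\end{proposition}
\begin{proof}
By Shannon's theorem there are codes $\{y_1,\ldots,y_k\}\subset\RR^T$
with $\|y_i\|^2\leq TP$, rate $(\log k)/T\to C(P)$, and error
probability $\varepsilon\to0$. Let $\Sym_k$ permute the blocks of
$x_0=(y_1,\ldots,y_k)$, so that $n=kT$. The rate is
$(\log k!)/(kT)\to C(P)$. Fano's inequality, applied to each block,
bounds the entropy of $X$ given $X+Z$ by
$k(\log2+\varepsilon\log k)=o(n)$.
\end{proof}

We must therefore use reliability to control the nonabelian composition
factors. The same factor may act in many places in $V$, and we first
find out where.

\subsection{Atoms and their sites}
An \emph{atom} of $G$ is a nontrivial perfect subnormal subgroup $L$
with a unique maximal normal subgroup. The simple quotient is its
\emph{head}, and $h(L)$ is the logarithm of the order of the head. The
next lemma is due to Wielandt~\cite{Wie}.

\begin{lemma}\label{wielandt}
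Atoms correspond bijectively to the nonabelian factors in a composition
series of $G$, each atom to a factor isomorphic to its head. For any
homomorphism $\phi$ defined on $G$, the sum of $h(L)$ over the atoms not
contained in $\ker\phi$ is $w(\phi(G))$.
\end{lemma}
\begin{proof}
Let $(G_i)$ be the series. If $i$ is least with $L\leq G_i$, then $L$
maps onto $S=G_i/G_{i-1}$, which is its head. Conversely, if $S$ is
nonabelian, a minimal subnormal subgroup of $G_i$ mapping onto $S$ is an
atom.

For uniqueness, suppose that $L\leq N\leq G_i$ and that a normal
subgroup $N'$ of $N$ maps onto $S$. A long enough commutator
$[N',L,\ldots,L]$ lies in $L\cap N'$ and maps onto $S$, so $L\leq N'$.
Descending a subnormal chain from $G_i$ to another atom $L'$ with the
same index $i$, we get $L\leq L'$. By symmetry $L=L'$.

The last assertion holds because the atoms of $G$ inside $\ker\phi$ are
exactly the atoms of $\ker\phi$.
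\end{proof}

Fix a block forest and an atom $L$. Descend from each root, passing to
all children of a node $v$ whenever $L$ has trivial image in $Q_v$. The
nodes reached at which its image is nontrivial are the \emph{sites} of
$L$. They are orthogonal, and $L$ is supported on their sum $V_L$. Put
$n_L=\dim V_L$. Lemma~\ref{wielandt}, applied to $G_v$, gives
\begin{equation}\label{local}
\sum_{L\text{ with site }v}h(L)\leq w(Q_v)\leq4(\dim v)^2 .
\end{equation}
As $\log60>4$, a node $v$ is a site of at most $(\dim v)^2$ atoms.

Call a node \emph{giant} if it has $k\geq7$ children and its local group
contains $\Alt_k$. By Lemma~\ref{wielandt}, a giant node is a site of at
most one atom, and that atom induces $\Alt_k$ on its children.

Call an atom $L$ \emph{natural} if all its sites are giant. The number
$k$ is then determined by the head of $L$. Since
$\op{Aut}(\Alt_k)=\Sym_k$, the actions of $L$ at its sites are
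equivalent. Adding together the children that have the same stabilizer
in $L$, we obtain
\[ V_L=W_1\oplus\cdots\oplus W_k,\qquad \dim W_i=T=n_L/k . \]
The normalizer $N_G(L)$ permutes these \emph{blocks} $W_i$, and $L$
induces $\Alt_k$ on them.

\subsection{Three classes of atoms}\label{classes}
From now on $P$ and $\theta$ are fixed, $Gx_0$ is a $\theta$-reliable
code with $\|x_0\|^2\leq nP$, and $X$ is uniform on it. All estimates
are for $n\to\infty$ and are uniform in $G$ and $x_0$. Set
\[ s_0=\log\log n,\qquad s=(\log n)^{1/20},\qquad \Lambda=6/c_1 . \]
Replace $V$ by the larger module of Lemma~\ref{forest}, with its forest.
This leaves the code unchanged and multiplies $n$ by $1+o(1)$, which
does not affect Theorem~A.

\begin{definition}
An atom $L$ is \emph{small} if $n_L\leq s^3$, or if it is natural with
$T\leq s$. It is \emph{heavy} if it is natural, is not small, and has
$T\leq\Lambda\log k$. All other atoms are \emph{light}.
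\end{definition}

Each class is invariant under conjugation by $G$.

\section{Light atoms}\label{light}

\begin{proposition}\label{lightprop}
The sum of $h(L)$ over all light atoms is at most $(1/\Lambda+o(1))n$.
\end{proposition}
\begin{proof}
Call a node \emph{ordinary} if it is not giant and has dimension at least
$s_0$. By (F2) and Lemma~\ref{forest}, an ordinary node has
$w(Q_v)\leq(\dim v)^{0.7}$. Dimensions double along paths, so these
numbers sum to $O(ns_0^{-0.3})$. By \eqref{local}, the atoms with an
ordinary site contribute $o(n)$.

For each remaining light atom put $\rho_L=h(L)/n_L$. If $L$ is natural,
then $T>s$ and $\rho_L\leq(\log k)/T<1/\Lambda$. If it is not, it has a
site of dimension less than $s_0$, so $\rho_L\leq4s_0^2/s^3$. Spread
$h(L)$ over the leaves in $V_L$ in proportion to their dimensions. It
suffices to show that, along the path from any leaf to its root, the
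atoms with a site on the path have $\sum\rho_L\leq1/\Lambda+o(1)$.

The path has $O(\log\log n)$ nodes of dimension at most $\log^2n$. Each
is a site of at most $s_0^2$ of our atoms, and each such atom has
\[ \rho_L\leq\max\{4s_0^2/s^3,\ 2(\log\log n)/s\}. \]
These atoms contribute $o(1)$.

Let $v_1\subset v_2\subset\cdots$ be the other nodes of the path. If one
of them is a site of one of our atoms, it is giant, and that atom is
unique. The atom at $v_1$ contributes at most $1/\Lambda+o(1)$. For
$j\geq2$, if $v_j$ has $k$ children, the atom at $v_j$ has
\[ \rho_L\leq\frac{k\log k}{\dim v_j}\leq\frac{\log n}{\dim v_{j-1}}
\leq\frac{2^{2-j}}{\log n}. \]
These terms also sum to $o(1)$.
\end{proof}

\section{Wreath products inside natural atoms}\label{wreath}

For a natural atom $L$ and a set $A\subseteq\{1,\ldots,k\}$, let $L_A$ be
the group of elements of $L$ supported on $\sum_{i\in A}W_i$.

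\begin{lemma}\label{wreathlemma}
Let $L$ be a natural atom with $k\geq T^2$ and with $k$ larger than an
absolute constant. Its blocks can be identified isometrically with one
space $W$ so that the following hold.
\begin{enumerate}
\item $L$ contains $\Alt_k$, acting by permuting the coordinates of $W^k$.
\item There is a finite group $K\leq\OO(W)$ such that, for all distinct
$i,j,l$, the elements of $L_{\{i,j,l\}}$ that stabilize every block
induce exactly $K$ on $W_i$.
\item An element of $N_G(L)$ that permutes the blocks evenly acts on
$W^k$ as $(t,\ldots,t)(u_1,\ldots,u_k)\pi$, with $t\in\OO(W)$,
$u_i\in K$ and $\pi\in\Alt_k$.
\item The subgroups $L_{\{i,i+1,i+2\}}$ generate $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show, by downward induction, that $L_A$ induces $\Alt(A)$
whenever $|A|\geq k/3$. Suppose this holds for $A$. Let $j\in A$ and
$A'=A-\{j\}$, with $|A'|\geq k/3$. The stabilizer of $W_j$ in $L_A$
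induces the simple group $\Alt(A')$, and its kernel on $W_j$ is $L_{A'}$.
So $L_{A'}$ induces either $\Alt(A')$ or the trivial group. In the second
case $\Alt(A')$ would be a quotient of a finite subgroup of $\OO(T)$.
This contradicts (F1), as $k$ is large and $k\geq T^2$.

Now we follow Bochert. Choose sets $A$ and $A'$ of size at least $k/3$
with $A\cap A'=\{j\}$. Choose $g\in L_A$ and $g'\in L_{A'}$ with
$gW_j=W_a$ and $g'W_j=W_b$, where $a,b\neq j$. Let $r$ be the involution
that agrees with $g$ on $W_j$, exchanges $W_j$ and $W_a$, and fixes the
complement pointwise. Since $r$ and $g$ agree on the blocks of $A'$,
\[ \tau=gg'g^{-1}g'^{-1}=r\cdot g'rg'^{-1}. \]
The two factors exchange $W_a$ with $W_j$ and with $W_b$. Thus
$\tau\in L$ has order $3$, is supported on three blocks, and permutes
them cyclically. Its conjugates give such an element on any three blocks.

Say $\tau=\tau_3$ cycles $W_1,W_2,W_3$ in that order. For $i\geq4$,
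conjugate $\tau$ by an element of this kind that avoids $W_1$ and $W_2$
and sends $W_3$ to $W_i$. The result $\tau_i$ cycles $W_1,W_2,W_i$ and
agrees with $\tau$ on $W_1$. Identify $W=W_1$ with $W_2$ by $\tau$, and
with $W_i$ by $\tau_i^2$. Then $\tau_i$ is the coordinate permutation
$(1\ 2\ i)$, and these generate $\Alt_k$. This proves (1). Part (2)
follows because $\Alt_k$ is transitive on ordered triples.

For (3), multiply by an element of $\Alt_k$ so that the given element
acts on $W^k$ as $b=(b_1,\ldots,b_k)$. Let $\gamma$ be a $3$-cycle
sending $j$ to $1$. The commutator $b^{-1}\gamma b\gamma^{-1}$ lies in
$L$, is supported on three blocks, stabilizes each block, and acts on
$W_1$ as $b_1^{-1}b_j$. So $b_1^{-1}b_j\in K$, and we take $t=b_1$.

The subgroup generated in (4) contains $\Alt_k$, and hence every $L_A$
with $|A|=3$. It is therefore normal in $L$. It maps onto the head, so it
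equals $L$.
\end{proof}

For large $n$ the lemma applies to each small atom with $n_L>s^3$, since
then $k>s^2\geq T^2$. It also applies to each heavy atom, since then
$T>s$ and $k\geq e^{T/\Lambda}$.

\section{Small atoms}\label{small}

Let $V_{\rm s}$ be the sum of the spaces $[V,L]$ over all small atoms.
A reliable code can send almost nothing through this space.

\begin{proposition}\label{smallprop}
$\Delta(X)\geq\beta_0\dim V_{\rm s}-o(n)$.
\end{proposition}
\begin{proof}
We form a list of \emph{cells}, each a subgroup together with a subspace
on which it is supported. A small atom with $n_L\leq s^3$ gives the cell
$(L,V_L)$. Any other small atom gives the cells
$(L_{\{i,i+1,i+2\}},\,W_i+W_{i+1}+W_{i+2})$. Denote the cells by
$(H_\alpha,E_\alpha)$. Each $E_\alpha$ is a sum of leaves and has
dimension at most $s^3$. By Lemma~\ref{wreathlemma}(4), the spaces
$[V,H_\alpha]$ span $V_{\rm s}$.

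A path has $O(\log s)$ nodes of dimension at most $s^3$, each a site of
at most $s^6$ atoms. It also has $O(\log s)$ giant nodes whose children
have dimension at most $s$. So each leaf lies in at most $s^7$ cells.
There are thus at most $s^7n$ cells, and each is orthogonal to all but
at most $s^{10}$ cells.

Fix a codeword $y$, and call a cell \emph{active} if its group moves $y$.
At most $2s^7nP/\log n$ cells have
$\|y_{E_\alpha}\|^2>\frac12\log n$. In any other active cell, some
$g\in H_\alpha$ gives a nonzero vector $gy-y\in E_\alpha$ of length at
most $2(\frac12\log n)^{1/2}$. The point $y+Z$ is closer to $gy$ than to
$y$ with probability at least $n^{-1/3}$. For orthogonal cells these
events are independent, so reliability allows at most $\sqrt n$
mutually orthogonal cells of this kind. The number of active cells is
therefore at most
\[ 2s^7nP/\log n+s^{10}\sqrt n\leq m,\qquad\text{where } m=ns^{-12}. \]

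Label $X$ by its set of active cells. The logarithm of the number of
labels is at most $m\log(es^7n/m)=o(n)$. The vector $X_{V_{\rm s}}$ is
orthogonal to $[V,H_\alpha]$ for each inactive cell, so the label
confines it to a subspace of dimension at most $ms^3=o(n)$.
Lemma~\ref{rules}(4) gives $I(X_{V_{\rm s}})=o(n)$. Now apply
\eqref{budget} and Lemma~\ref{rules}(1).
\end{proof}

\section{Heavy atoms}\label{heavy}

Heavy atoms can carry a positive rate, as in Proposition~\ref{hide}.
But they have so many blocks that a large set of blocks will see
unusually strong noise, and the subcode on that set must still be
decoded. Raising the noise by a factor $1+\delta$ loses capacity of
order $\delta$, while passing to the set loses rate only of order
$\delta^2$. The change of noise level is modeled on the usual proof of
the sphere-packing bound.

\begin{lemma}\label{orthogonal}
The spaces $V_L$ of distinct heavy atoms are orthogonal.
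\end{lemma}
\begin{proof}
Two heavy atoms cannot share a site, since their sites are giant. A
proper descendant of a site of a heavy atom has dimension at most
$T\leq\Lambda\log n$. A site of a heavy atom has dimension at least
$k\geq e^{s/\Lambda}$, which is larger.
\end{proof}

\begin{proposition}\label{heavyprop}
There is $c_2=c_2(P)>0$ such that, for large $n$, every heavy atom
satisfies $\Delta(X_{V_L})\geq c_2n_L$.
\end{proposition}
\begin{proof}
Let $N$ be the group of elements of $N_G(L)$ that permute the blocks
evenly. By Lemma~\ref{orthogonal}, $|G:N|\leq2n$, and
$\log(2n)=o(n_L)$. By Lemma~\ref{rules}(3), it suffices to fix a
codeword $y$ and bound the deficit of a uniform point $X'$ of
$Ny_{V_L}$. Write $y_{V_L}=(y_1,\ldots,y_k)\in W^k$, and let $y_A$
denote the blocks indexed by a set $A$.

If $\|y_{V_L}\|^2=P_Ln_L$ with $P_L\geq2P$, then \eqref{shannon} and
\eqref{budget} give
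\[ \frac{\Delta(X')}{n_L}\geq C(P)+\frac{P_L-P}{2\sigma^2}-C(P_L)
\geq C(P)+\frac P{2\sigma^2}-C(2P)>0, \]
by strict concavity of $C$. So assume $P_L<2P$.

Let $B$ be the set of indices $i$ with $\|y_i\|^2\leq T^2$, and put
$k'=|B|$. Since $T\to\infty$, we have $k'=k-o(k)$. The \emph{type} of a
block $y_i$ is its orbit $Ky_i$. For $i\in B$, let $k_i$ be the number of
blocks of the same type, and put
\[ z_i=\log(k'/k_i)+\log|Ky_i| . \]
Apply Lemma~\ref{size} and \eqref{shannon} to the subcode
$L_{\{i,j,l\}}y$, with $j,l\in B$. This gives $\log|Ky_i|=O(T^2)$, and so
$0\leq z_i=O(\log^2k)$.

\smallskip\noindent\emph{Step 1: the information in $X'$.}
By Lemma~\ref{wreathlemma}(3), $X'=(t,\ldots,t)y'$ with $t\in\OO(W)$ and
$y'\in(K\wr\Sym_k)y_{V_L}$. Choose a net in $\OO(W)$ of radius
$1/(1+\|y_{V_L}\|)$ in operator norm, with $\exp(O(T^2\log k))$ points.
Label $X'$ by a net point near $t$, by the positions of the blocks of
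$y'$ of squared length at most $T^2$, and by the contents of those
blocks. There are at most $2^k$ sets of positions. For each there are at
most $\exp(\sum_Bz_i)$ choices of contents, by the entropy bound for
multinomial coefficients. The other blocks span $o(n_L)$ dimensions.
Lemma~\ref{rules}(4) gives
\begin{equation}\label{step1}
I(X')\leq\sum_{i\in B}z_i+o(n_L).
\end{equation}

\smallskip\noindent\emph{Step 2: a noisy set of blocks.}
Put
\[ \delta=\min\{P/(2\sigma^2),\,\Lambda^{-1/2}\},\qquad
\eta=\tfrac12(\delta-\log(1+\delta))\leq\frac1{4\Lambda}. \]
Let $\nu$ be the uniform law on the ball of radius $\sqrt{(1+\delta)T}$
in $W$. The volume $\Omega$ of this ball satisfies
$\log\Omega=\frac T2\log(2\pi e(1+\delta))+o(T)$. The standard Gaussian
law on $W$ dominates $p\nu$, where
\[ p=\Omega\,(2\pi)^{-T/2}e^{-(1+\delta)T/2}=e^{-\eta T+o(T)} . \]
Since $T\leq\Lambda\log k$, we have $pk\geq\sqrt k$.

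We may thus generate $Z$ by first choosing a random set $A\subseteq B$,
which contains each index independently with probability $p$. Given $A$,
the blocks of $Z_A$ are independent with law $\nu$. With probability at
least $\theta/2$ over $A$, the conditional probability that
$y+Z\in\DR(y)$ is at least $\theta/2$. By Chebyshev's inequality, with
probability $1-o(1)$,
\begin{equation}\label{typical}
\begin{gathered}
|A|=pk'+o(pk),\qquad \|y_A\|^2=p\|y_B\|^2+o(pk),\\
\sum_{i\in A}z_i=p\sum_{i\in B}z_i+o(pk),
\end{gathered}
\end{equation}
since all the summands are $O(\log^2k)$. Fix a set $A$ with both
properties. Put $a=|A|$ and $M=|L_Ay_A|$.

\smallskip\noindent\emph{Step 3: the subcode cannot be large.}
Let $R\subseteq W^A$ be the decoding region of $y_A$ in the code
$L_Ay_A$. Given $A$, we have $y_A+Z_A\in R$ with probability at least
$\theta/2$. The variable $\langle y_A,Z_A\rangle$ has mean zero and
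variance at most $(1+\delta)aT^2$. So with probability at least
$\theta/4$, the point $y_A+Z_A$ lies in $R$ and has squared length at
most
\[ r^2=\|y_A\|^2+(1+\delta)aT+O(\sqrt a\,T). \]
The density of $\sigma Z$ on $W^A$ has integral $1/M$ over $R$, by
symmetry. On the ball of radius $r$ it is at least
$q_0=(2\pi\sigma^2)^{-aT/2}e^{-r^2/2\sigma^2}$. The part of $R$ inside
this ball therefore has volume at most $1/(q_0M)$. The density of
$y_A+Z_A$ is at most $\Omega^{-a}$, so $\theta/4\leq\Omega^{-a}/(q_0M)$.
Taking logarithms gives
\begin{equation}\label{step3}
\log M\leq\beta(y_A)
-aT\Big(\frac{\log(1+\delta)}2-\frac\delta{2\sigma^2}\Big)+o(aT).
\end{equation}

\smallskip\noindent\emph{Step 4: the subcode cannot be small.}
Let $a_1,a_2,\ldots$ count the blocks of each type in $A$. The subgroup
$\Alt(A)$ of $L_A$ produces at least
\[ \frac{a!}{2\,a_1!\,a_2!\cdots}\geq\frac12\prod_{i\in A}\frac a{ek_i} \]
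arrangements of types. Fix two positions $j,l\in A$. By
Lemma~\ref{wreathlemma}(2), in each arrangement we can apply arbitrary
elements of $K$ at all the other positions of $A$, while preserving all
types. Hence
\begin{equation}\label{step4}
\log M\geq\sum_{i\in A}z_i-a\log\frac{ek'}a-O(\log^2k)
=\sum_{i\in A}z_i-\eta aT-o(aT).
\end{equation}

Combine \eqref{step3} and \eqref{step4}, use \eqref{typical}, and divide
by $p$. We obtain
\[ \sum_{i\in B}z_i\leq\beta(y_B)-\kappa n_L+o(n_L), \]
where
\[ \kappa=\log(1+\delta)-\frac\delta2-\frac\delta{2\sigma^2}
\geq\frac{\delta P}{2\sigma^2}-\frac{\delta^2}2
\geq\frac{\delta P}{4\sigma^2}>0 . \]
Since $\beta(y_B)\leq\beta(y_{V_L})$, equations \eqref{budget} and
\eqref{step1} give $\Delta(X')\geq(\kappa-o(1))n_L$.
\end{proof}

\section{The gap to capacity}\label{gap}

\begin{proof}[Proof of Theorem~A]
We keep the notation of Section~\ref{classes}. Let $V_{\rm h}$ be the sum
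of the spaces $V_L$ over the heavy atoms, and let $V_0$ be the space
fixed by all small and heavy atoms. The $G$-invariant spaces
$V_{\rm s}$, $V_{\rm h}$ and $V_0$ span $V$, so one of them has dimension
at least $n/3$.

If it is $V_{\rm s}$, Proposition~\ref{smallprop} gives
$\Delta(X)\geq\beta_0n/3-o(n)$. If it is $V_{\rm h}$, then
Lemmas~\ref{rules}(1) and~\ref{orthogonal} and
Proposition~\ref{heavyprop} give $\Delta(X)\geq c_2n/3$.

Suppose it is $V_0$. Only light atoms act nontrivially on this space. By
Lemma~\ref{wielandt} and Proposition~\ref{lightprop}, the group
$\overline G$ induced on $V_0$ has $w(\overline G)\leq(1/\Lambda+o(1))n$.
Corollary~\ref{general} gives
\[ \Delta(X)\geq\Delta(X_{V_0})\geq c_1n/3-n/\Lambda-o(n)=c_1n/6-o(n). \]

Put $c=\frac12\min\{\beta_0/3,\,c_2/3,\,c_1/6\}$, which depends only on
$P$. In every case Lemma~\ref{size} and \eqref{budget} give
\[ \log|Gx_0|\leq nC(P)-\Delta(X)+O(\sqrt n)\leq n(C(P)-2c)+o(n).
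\qedhere \]
\end{proof}

The theorem also constrains codes that are not group codes.

\begin{cor}\label{orbits}
Fix $P>0$ and $0<\theta<1$, let $c$ be as in Theorem~A, and let $n$ be
large. Let $\mathcal C\subset\RR^n$ be any code whose words have squared
length at most $nP$, and whose average probability of correct decoding
is at least $\theta$. If $\log|\mathcal C|\geq n(C(P)-c/2)$, then
$\mathcal C$ has at least $\frac\theta2e^{cn/2}$ orbits under its group
of orthogonal symmetries.
\end{cor}
\begin{proof}
At least $\theta|\mathcal C|/2$ codewords $y$ satisfy $y+Z\in\DR(y)$ with
probability at least $\theta/2$, and they form a union of orbits. The
symmetry group induces a finite group on the span of $\mathcal C$, so
each of these orbits is a $\theta/2$-reliable group code. By Theorem~A,
each has at most $e^{n(C(P)-c)}$ points.
\end{proof}

\section{Conclusions}

No choice of finite group and initial vector achieves the capacity of
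the Gaussian channel, at any signal-to-noise ratio. There are two
separate obstructions. Solvable stages of a subgroup sequence preserve
enough invariants to keep the output away from Gaussian. Alternating
stages can make the output look Gaussian, but their wreath product
subcodes then fail on the noisiest blocks.

We have not computed the gap. Lemmas~\ref{radial} and~\ref{tower} use
compactness, so the proof gives no explicit value of $c$. Binary linear
codes show that the gap is $O(P^4)$ as $P\to0$, which suggests a
question: \emph{Is the gap bounded below by a power of $P$ for small
$P$?}

\end{document}
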